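\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[A direct proof of regularity for stable operators]{A direct proof of interior and boundary regularity for general stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the generator of a nondegenerate symmetric $2s$-stable process, with arbitrary spectral measure.
Ros-Oton and Serra proved that solutions of $Lu=f$ gain $2s$ derivatives in the interior, and that solutions of the Dirichlet problem in a $C^{1,1}$ domain satisfy $u/d^s\in C^{s-\epsilon}(\overline\Omega)$.
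We give short proofs of both theorems, with no blow-up argument and no Liouville theorem.

The interior estimates follow from one convolution identity.
In a half space, the boundary expansion is read off from an explicit Wiener--Hopf formula.
A curved boundary is reduced to a flat one by solving a single penalized linear problem and applying the maximum principle.
\end{abstract}

\maketitle

\section{Introduction and results}

Symmetric stable L\'evy processes are the scale invariant jump analogues of Brownian motion.
Their generators are the operators
\begin{equation}\label{L}
Lu(x)=\int_{S^{n-1}}\int_{\R}\bigl(u(x+r\theta)+u(x-r\theta)-2u(x)\bigr)\frac{dr}{|r|^{1+2s}}\,d\mu(\theta),
\end{equation}
with $s\in(0,1)$ and $\mu$ a nonnegative measure on the sphere.
Of this \emph{spectral measure} we ask only that
\begin{equation}\label{ell}
\inf_{e\in S^{n-1}}\int_{S^{n-1}}|e\cdot\theta|^{2s}d\mu(\theta)\geq\lambda>0,\qquad \mu(S^{n-1})\leq\Lambda<\infty.
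\end{equation}
The uniform measure gives a multiple of $-(-\Delta)^s$, while point masses on the axes give $-\sum_i(-\partial_{ii})^s$.
For the second operator the symbol is not smooth away from the origin, and the Harnack inequality fails \cite{BC}.

The H\"older theory for this whole class is due to Ros-Oton and Serra \cite{RS}.
Our purpose is to give simpler proofs of their two main theorems.
The first one concerns interior regularity.

\begin{thm}[{\cite[Theorem 1.1]{RS}}]\label{thm-int}
Let $L$ satisfy \eqref{L}--\eqref{ell}, let $f\in L^\infty(B_1)$, and let $u\in L^\infty(\R^n)$ solve $Lu=f$ in $B_1$ in the sense of distributions.
\begin{itemize}
\item[(a)] If $s\ne\frac12$, then
\[\|u\|_{C^{2s}(B_{1/2})}\le C\bigl(\|u\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(B_1)}\bigr).\]
If $s=\frac12$, the same bound holds for the $C^{2s-\epsilon}(B_{1/2})$ norm, for each $\epsilon\in(0,1)$.
\item[(b)] If $\alpha>0$, $\alpha+2s$ is not an integer, $u\in C^\alpha(\R^n)$ and $f\in C^\alpha(B_1)$, then
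\[\|u\|_{C^{\alpha+2s}(B_{1/2})}\le C\bigl(\|u\|_{C^\alpha(\R^n)}+\|f\|_{C^\alpha(B_1)}\bigr).\]
\end{itemize}
Here $C$ depends only on $n,s,\lambda,\Lambda$, and on $\epsilon$ or $\alpha$ where they appear.
\end{thm}

The second one, which is harder, describes solutions near the boundary.
We write $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$.

\begin{thm}[{\cite[Theorem 1.2]{RS}}]\label{thm-bdry}
Let $L$ satisfy \eqref{L}--\eqref{ell}, let $\Omega$ be a bounded $C^{1,1}$ domain, and let $f\in L^\infty(\Omega)$.
If $u$ is a weak solution of
\begin{equation}\label{dir}
Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
\end{equation}
then for each $\epsilon\in(0,s)$
\[\|u\|_{C^s(\R^n)}+\|u/d^s\|_{C^{s-\epsilon}(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)},\]
where $C$ depends only on $n,s,\lambda,\Lambda,\Omega$ and $\epsilon$.
\end{thm}

A weak solution may be understood here either in the energy sense or as a bounded distributional solution; see Proposition \ref{prop-distr}.

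In \cite{RS} each theorem is proved by contradiction: a normalized blow-up sequence converges to a global solution, which a Liouville theorem rules out.
The book \cite{FR} gives a streamlined account of this method.
For interior estimates there are also direct arguments.
Global Schauder estimates can be obtained from the heat semigroup, as in Bass \cite{Bass}, or from Littlewood--Paley theory \cite{HWW}.
K\"uhn \cite{Kuhn} recovers Theorem \ref{thm-int}, for more general L\'evy operators, by localizing a global estimate through commutator bounds and an absorption in weighted norms.

At the boundary, all the proofs we know for general spectral measures rely on blow-up.
This includes the extension to nonsymmetric operators \cite{DRSV} and the recent work of Grube and Ros-Oton \cite{GR} on operators that need not be homogeneous.
In \cite{GR} the $C^s$ bound comes from a dyadic comparison argument, and a Wiener--Hopf factorization gives the Liouville theorem on the half line.
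The expansion at a boundary point is then obtained by contradiction and compactness.
For smooth symbols, factorization in the half space is a classical tool; see Eskin \cite{Eskin} and Grubb \cite{Grubb}.

Our argument has three steps.

First, we cut off the heat kernel rather than the solution.
This gives an identity $u=a*f+b*u$ in $B_{1/2}$ in which \emph{both} kernels gain $2s$ derivatives.
All cases of Theorem \ref{thm-int} follow at once, and nothing has to be absorbed.

Second, we invert $1-L$ in the half space by two convolutions with one probability density $U$.
Since $U$ is built from the heat kernel, no smoothness of the symbol is needed, and three elementary estimates on $U$ give the expansion $Q(x_n)_+^s+O(|x|^{2s})$.
The factorization behind this is not new.
It is the one of Spitzer and Pecherskii--Rogozin from fluctuation theory \cite[Chapter 9]{Sato}, which Tamura and Tanaka \cite{TT1,TT2} extended to several dimensions and applied to Green operators of half spaces.

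Third, given a boundary point, say $0$, and a scale $r$, we solve
\[Lv=f+W(v-u)\ \text{ in the tangent half space},\qquad W=1+2M(r^2+|x|^2)^{-s},\]
with $v=0$ outside.
For $M$ large, the maximum principle for $W-L$ shows that $|u-v|\le C(r+|x|)^{2s-\epsilon}$.
Hence $|(1-L)v|\le Cr^{-\epsilon}$, and $u$ inherits the expansion of $v$.
This one comparison replaces the blow-up argument, and we do not know of an earlier use of it in this problem.

Apart from textbook facts, the paper is self-contained.
Section \ref{sec2} contains the convolution identity, from which Section \ref{sec3} deduces Theorem \ref{thm-int}.
Section \ref{sec4} treats the half space, and Section \ref{sec5} proves Theorem \ref{thm-bdry}.
The two notions of solution are compared in Section \ref{sec6}.

\subsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, and $\Delta_hw=w(\cdot+h)-w$.
Let $K$ be the symmetric measure for which
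$Lu(x)=\frac12\int\bigl(u(x+y)+u(x-y)-2u(x)\bigr)K(dy)$.
For $R>0$ and $0\le\beta<2s$,
\begin{equation}\label{K}
\int_{|y|\le R}|y|^2K(dy)\le CR^{2-2s},\qquad \int_{|y|>R}|y|^\beta K(dy)\le CR^{\beta-2s}.
\end{equation}
The symbol of $-L$ is
\[A(\xi)=\int(1-\cos\xi\cdot y)\,K(dy)=c_s\int_{S^{n-1}}|\xi\cdot\theta|^{2s}d\mu(\theta),\]
which is comparable to $|\xi|^{2s}$ by \eqref{ell}.
The associated form on $H^s(\R^n)$ is
\[\E(w,\varphi)=\frac12\iint\Delta_yw(x)\,\Delta_y\varphi(x)\,K(dy)\,dx=(2\pi)^{-n}\int A\,\hat w\,\overline{\hat\varphi}\,d\xi.\]
For $D$ open, $X(D)$ is the space of functions in $H^s(\R^n)$ that vanish a.e.\ outside $D$.
Given a bounded $W\ge0$, we say that $w\in H^s(\R^n)$ solves $(W-L)w=g$ in $D$ in the \emph{energy sense} if $\E(w,\varphi)+\int Ww\varphi=\int g\varphi$ for all $\varphi\in X(D)$.
Finally, $Lw=f$ in $D$ in the sense of \emph{distributions} means that $\int wL\varphi=\int f\varphi$ for all $\varphi\in C_c^\infty(D)$.
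Inequalities between measurable functions are understood almost everywhere.

\section{A representation formula}\label{sec2}

All the interior estimates will come from the next result.

\begin{thm}\label{thm-rep}
There are $a,b\in L^1(\R^n)$, with $a$ supported in $B_{1/4}$ and
\begin{equation}\label{ab}
\|a\|_1+\|b\|_1\le C,\qquad \|\Delta_h^2a\|_1+\|\Delta_h^2b\|_1\le C|h|^{2s}\quad\text{for all }h\in\R^n,
\end{equation}
such that $u=a*f+b*u$ in $B_{1/2}$ whenever $u$ and $f$ are as in Theorem \ref{thm-int}.
\end{thm}

\subsection{Tails of the heat kernel}
Define $p_t$ by $\hat p_t=e^{-tA}$.
It is smooth and even, and it is a probability density by the L\'evy--Khintchine formula.
Throughout the paper we set
\[\tau=t^{1/(2s)},\qquad\text{so that}\qquad p_t(x)=\tau^{-n}p_1(x/\tau).\]
The following bound is obtained by the usual separation of small and large jumps; see for instance \cite{SSW}.

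\begin{lem}\label{lem-heat}
For all $j\ge0$ and $R\ge0$ we have $\int_{|x|>R}|D^jp_1|\,dx\le C_j(1+R)^{-2s}$.
\end{lem}

\begin{proof}
Split $K=K_0+K_1$ into its parts on $\{|y|\le1\}$ and $\{|y|>1\}$, and accordingly $A=A_0+A_1$.
By \eqref{K}, the mass $m$ of $K_1$ is at most $C$, and $|D^iA_0|\le C_i(1+|\xi|)$ for $i\ge1$.
Also $A_0\ge c|\xi|^{2s}-2m$.
Hence $e^{-A_0}$ is the Fourier transform of a Schwartz function $\phi$ whose seminorms are bounded in terms of $n,s,\lambda,\Lambda$.

Next, $e^{-A_1}$ is the Fourier transform of the probability measure $P=e^{-m}\sum_{k\ge0}K_1^{*k}/k!$.
If a sum of $k$ vectors is longer than $R$, one of them is longer than $R/k$.
Thus
\[P(\{|y|>R\})\le\sum_{k\ge1}\frac{k\,m^{k-1}}{k!}\,C(R/k)^{-2s}\le CR^{-2s}.\]
Since $D^jp_1=D^j\phi*P$, the integral in the statement is at most
$\int_{|x|>R/2}|D^j\phi|+\|D^j\phi\|_1P(\{|y|>R/2\})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rep}}
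Fix $\eta\in C_c^\infty(B_{1/4})$ with $\eta=1$ in $B_{1/8}$.
For $0<t\le1$ put
\[a_t=\eta p_t,\qquad b_t=L\bigl((1-\eta)p_t\bigr).\]
By Lemma \ref{lem-heat} and scaling, $\|D^jp_t\|_1\le C\tau^{-j}$ and $\int_{|x|>1/8}|D^jp_t|\le C\tau^{2s-j}$.
Hence $\|D^j((1-\eta)p_t)\|_1\le C\tau^{2s-j}$.
Moreover, \eqref{K} with $R=\tau$ gives
\[\|L\psi\|_1\le C\tau^{2-2s}\|D^2\psi\|_1+C\tau^{-2s}\|\psi\|_1\qquad\text{for }\psi\in W^{2,1}(\R^n).\]
It follows that $\|D^ja_t\|_1+\|D^jb_t\|_1\le C\tau^{-j}$ for $j=0$ and $j=2$.
Therefore
\[\int_0^1\bigl(\|\Delta_h^2a_t\|_1+\|\Delta_h^2b_t\|_1\bigr)dt\le C\int_0^\infty\min\{1,|h|^2t^{-1/s}\}\,dt=C|h|^{2s}.\]
As $\|\Delta_h^2p_1\|_1\le C\min\{1,|h|^2\}$, the kernels
\[a=-\int_0^1a_t\,dt,\qquad b=p_1-\int_0^1b_t\,dt\]
satisfy \eqref{ab}.

We have $\partial_tp_t=Lp_t=La_t+b_t$.
For $x\in B_{1/2}$, testing the equation with $a_t(x-\cdot)$ gives $(La_t)*u(x)=a_t*f(x)$.
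Thus
\[p_\delta*u=p_1*u-\int_\delta^1(a_t*f+b_t*u)\,dt\qquad\text{in }B_{1/2}.\]
Since $p_\delta*u\to u$ in $L^1_{\rm loc}$ as $\delta\downarrow0$, the theorem follows. \qed

\section{Interior regularity}\label{sec3}

We use the classical description of H\"older spaces by finite differences \cite[Section 2.7.2]{Triebel}.
If $\sigma>0$ is not an integer, $m>\sigma$ is an integer, and $w$ is bounded and continuous, then
\begin{equation}\label{zyg}
\|w\|_{C^\sigma(\R^n)}\le C\Bigl(\|w\|_\infty+\sup_{h\ne0}|h|^{-\sigma}\|\Delta_h^mw\|_\infty\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-int}]
We treat (a) as the case $\alpha=0$, reading $C^0$ as $L^\infty$, and we assume $\|u\|_{C^\alpha(\R^n)}+\|f\|_{C^\alpha(B_1)}\le1$.
Take $\zeta\in C_c^\infty(B_1)$ equal to $1$ in $B_{3/4}$.
The function $w=a*(\zeta f)+b*u$ is continuous in $\R^n$, satisfies $|w|\le C$, and equals $u$ in $B_{1/2}$ by Theorem \ref{thm-rep}.
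For an integer $k>\alpha$,
\[\|\Delta_h^{k+2}w\|_\infty\le\|\Delta_h^2a\|_1\|\Delta_h^k(\zeta f)\|_\infty+\|\Delta_h^2b\|_1\|\Delta_h^ku\|_\infty\le C|h|^{2s+\alpha}.\]
Now apply \eqref{zyg} with $\sigma=2s+\alpha$, or with $\sigma=1-\epsilon$ when $s=\frac12$ and $\alpha=0$.
\end{proof}

Near the boundary we shall apply the estimate to functions that grow at infinity, as is done in \cite{RS}.

\begin{cor}\label{cor-int}
Let $0\le\beta<2s$.
If $|w|\le(1+|x|)^\beta$ in $\R^n$ and $Lw=f$ in $B_1$ with $|f|\le1$, then $\|w\|_{C^s(B_{1/2})}\le C$.
\end{cor}

\begin{proof}
Let $w_1=w\chi_{\R^n\setminus B_2}$.
In $B_1$ we have $Lw_1(x)=\int w_1(x+y)K(dy)$, which is bounded by \eqref{K}.
Apply Theorem \ref{thm-int}(a) to $w-w_1$.
\end{proof}

\section{An expansion in the half space}\label{sec4}

This section deals with the model problem in $\Rp=\{x_n>0\}$.

\begin{thm}\label{thm-half}
Let $F\in L^2(\R^n)\cap L^\infty(\R^n)$, and let $v\in X(\Rp)$ solve $(1-L)v=F$ in $\Rp$ in the energy sense.
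Then there is $Q\in\R$ with $|Q|\le C\|F\|_\infty$ such that
\[\bigl|v(x)-Q(x_n)_+^s\bigr|\le C\|F\|_\infty|x|^{2s}\qquad\text{in }\R^n.\]
\end{thm}

\subsection{The Wiener--Hopf factor}
Let $p_t^+=p_t\chi_{\Rp}$.
For $0<q<N$ define
\[R_q=\int_0^\infty e^{-qt}p_t^+\,dt,\qquad \nu_{q,N}=\int_q^NR_\kappa\,d\kappa=\int_0^\infty\frac{e^{-qt}-e^{-Nt}}{t}\,p_t^+\,dt.\]
We identify densities with measures, and write $\exp\nu=\sum_{k\ge0}\nu^{*k}/k!$ for a finite signed measure $\nu$.
Put
\[U_{q,N}=N^{-1/2}\exp\nu_{q,N}.\]
This is a positive measure on $\{x_n\ge0\}$.
Since $p_t$ is even, $2\operatorname{Re}\hat R_q=1/(q+A)$, and so
\begin{equation}\label{mod}
|\hat U_{q,N}|^2=\frac{N+A}{N(q+A)}.
\end{equation}
In particular $U_{q,N}$ has mass $q^{-1/2}$, and
\[\hat U_{q,N}(\xi)=q^{-1/2}\exp\Bigl(\int_q^N\!\!\int(e^{-i\xi\cdot y}-1)R_\kappa(y)\,dy\,d\kappa\Bigr).\]
By Lemma \ref{lem-heat} and scaling, $\int|y|^sp_t\le Ct^{1/2}$, so the inner integral is bounded by $C|\xi|^s\kappa^{-3/2}$.
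Thus $\hat U_{q,N}$ converges locally uniformly as $N\to\infty$.
By L\'evy's continuity theorem, $U_{q,N}$ converges weakly to a positive measure $U_q$ on $\{x_n\ge0\}$, of mass $q^{-1/2}$.

For $q<q'<N$ we have $\nu_{q,N}=\nu_{q,q'}+\nu_{q',N}$, and by scaling $\nu_{q,qN}(E)=\nu_{1,N}(q^{1/(2s)}E)$ for $N>1$.
In the limit these identities become
\begin{equation}\label{flow}
U_q=(\exp\nu_{q,q'})*U_{q'},\qquad U_q(E)=q^{-1/2}\,U_1(q^{1/(2s)}E).
\end{equation}
We write $U=U_1$.
It is a probability measure with $|\hat U|^2=1/(1+A)$.

\begin{lem}\label{lem-green}
For $v$ and $F$ as in Theorem \ref{thm-half},
\[v=U*(g\chi_{\Rp}),\qquad\text{where}\quad g(x)=\int F(x+y)\,U(dy).\]
\end{lem}

\begin{proof}
Give $X(\Rp)$ the scalar product $\E(w,\varphi)+\int w\varphi$, and extend functions in $L^2(\Rp)$ by zero.
By Plancherel's theorem, $\psi\mapsto U*\psi$ is an isometry from $L^2(\Rp)$ into $X(\Rp)$.

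It is onto.
Indeed, given $\varphi\in X(\Rp)$, the functions $\psi_N=N^{1/2}\exp(-\nu_{1,N})*\varphi$ vanish outside $\Rp$, and $\hat\psi_N=\hat\varphi/\hat U_{1,N}$.
By \eqref{mod}, $|\hat\psi_N|^2\le(1+A)|\hat\varphi|^2$.
By dominated convergence, $\psi_N$ tends in $L^2(\Rp)$ to a function $\psi$ with $U*\psi=\varphi$.

We may therefore write $v=U*g_0$ with $g_0\in L^2(\Rp)$.
Testing the equation with $U*\psi$ gives $\int g_0\psi=\int F\,(U*\psi)=\int g\psi$ for every $\psi\in L^2(\Rp)$.
Hence $g_0=g\chi_{\Rp}$.
\end{proof}

\subsection{Estimates for the factor}
Let $S_r=\{y\in\R^n:y_n<r\}$ and $V(r)=U(S_r)$.

\begin{lem}\label{lem-U}
The measure $U$ has a density, and there is $c_0\in[0,C]$ such that, for all $h\in\R^n$ and $r>0$,
\begin{itemize}
\item[(a)] $\|\Delta_hU\|_1\le C|h|^s$ and $V(r)\le Cr^s$;
\item[(b)] $\int_{S_r}|y|^s\,U(dy)\le Cr^{2s}$;
\item[(c)] $|V(r)-c_0r^s|\le Cr^{2s}$.
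\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem-heat}, the function $(1+|y|^2)^{s/2}p_1$ is bounded in $W^{1,1}(\R^n)$.
Its integral over a slab of width $r$ is thus at most $C\min\{1,r\}$.
Also, $|\Delta_hp_1^+|\le|\Delta_hp_1|+p_1\chi_{\{|y_n|\le|h|\}}$.
After scaling, we obtain
\begin{equation}\label{slab}
\|\Delta_hp_t^+\|_1\le C\min\Bigl\{1,\frac{|h|}\tau\Bigr\},\qquad
\int_{S_r}\bigl(1+t^{-1/2}|y|^s\bigr)p_t^+\,dy\le C\min\Bigl\{1,\frac r\tau\Bigr\}.
\end{equation}
Note also that, because $s<1$,
\begin{equation}\label{time}
\int_0^\infty t^{-1/2}\min\Bigl\{1,\frac r\tau\Bigr\}\,dt=Cr^s.
\end{equation}

(a) By the first identity in \eqref{flow}, the map $q\mapsto U_q$ is $C^1$ in the total variation norm, with derivative $-R_q*U_q$.
Since $U_q$ has mass $q^{-1/2}\to0$, it follows that
\[U=\int_1^\infty R_q*U_q\,dq\in L^1(\R^n).\]
Hence, by \eqref{slab} and \eqref{time},
\[\|\Delta_hU\|_1\le\int_0^\infty q^{-1/2}\|\Delta_hR_q\|_1\,dq\le\sqrt\pi\int_0^\infty t^{-1/2}\|\Delta_hp_t^+\|_1\,dt\le C|h|^s.\]
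The choice $h=-re_n$ gives $V(r)\le Cr^s$, because $U(\cdot-re_n)$ vanishes in $S_r$.

(b) Let $\nu=\nu_{1,N}$.
By \eqref{slab} and \eqref{time}, $\int_{S_r}|y|^sd\nu\le Cr^s$.
If a sum of vectors of $\Rp$ lies in $S_r$, then so does the sum of any subset of them.
Since $|y|^s$ is subadditive, this yields
\[\int_{S_r}|y|^s\,d\nu^{*k}\le k\,\nu^{*(k-1)}(S_r)\int_{S_r}|y|^s\,d\nu.\]
Dividing by $k!$ and summing, we find $\int_{S_r}|y|^sdU_{1,N}\le Cr^sU_{1,N}(S_r)$.
As $S_r$ is open and $U(\partial S_r)=0$, we may let $N\to\infty$ and get $\int_{S_r}|y|^sdU\le Cr^sV(r)\le Cr^{2s}$.

(c) Let $0<r'<r$ and $q=(r'/r)^{2s}$.
The second identity in \eqref{flow} gives $U_q(S_r)=(r/r')^sV(r')$.
The first one, with the same remark on sums, gives $V(r)\le U_q(S_r)\le e^{\nu_{q,1}(S_r)}V(r)$.
By \eqref{slab},
\[\nu_{q,1}(S_r)\le C\int_0^\infty\frac{\min\{1,t\}}t\Bigl(\frac r\tau\Bigr)^sdt=Cr^s.\]
Therefore
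\[\frac{V(r)}{r^s}\le\frac{V(r')}{(r')^s}\le e^{Cr^s}\,\frac{V(r)}{r^s}.\]
Thus $V(r')/(r')^s$ increases to a limit $c_0\le C$ as $r'\downarrow0$, and (c) follows for $r\le1$.
For $r>1$ it follows from (a).
\end{proof}

\subsection{Proof of Theorem \ref{thm-half}}
Assume $\|F\|_\infty\le1$, and let $g$ be as in Lemma \ref{lem-green}.
Then $|g|\le1$, and $[g]_{C^s(\R^n)}\le C$ by Lemma \ref{lem-U}(a).
For $x_n>0$ we have $v(x)=\int_{S_{x_n}}g(x-y)\,U(dy)$, so Lemma \ref{lem-U}(a) and (b) give
\[|v(x)-g(0)V(x_n)|\le C\int_{S_{x_n}}\bigl(|x|^s+|y|^s\bigr)U(dy)\le C|x|^{2s}.\]
By Lemma \ref{lem-U}(c), the theorem holds with $Q=c_0\,g(0)$. \qed

\section{Boundary regularity}\label{sec5}

In this section $u\in X(\Omega)$ solves \eqref{dir} in the energy sense, $|f|\le1$, and $f$ is extended by zero.
Constants may now depend on $\Omega$ and on $\epsilon$.
We fix
\[\epsilon\in(0,s/2),\qquad\gamma=s-\epsilon/2.\]

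The class \eqref{L}--\eqref{ell} is invariant under rotations, and $L$ is homogeneous.
After a dilation, we may thus assume that $\Omega$ has interior and exterior tangent balls of radius $2$ at each boundary point.
Recall that $\nabla d$ is then Lipschitz on $\{0<d<1\}$, and that $d(x+t\nabla d(x))=d(x)+t$ there for $0\le t\le1$.

The main step is an approximate expansion at one given scale.

\begin{prop}\label{prop-exp}
Suppose that $0\in\partial\Omega$, with inner normal $e_n$.
For every $r\in(0,1)$ there is $Q\in\R$ with $|Q|\le Cr^{-\epsilon}$ such that
\[\bigl|u(x)-Q(x_n)_+^s\bigr|\le Cr^{-\epsilon}(r+|x|)^{2s-\epsilon}\qquad\text{in }\R^n.\]
The constant $C$ is independent of $r$ and of the boundary point.
\end{prop}

\subsection{Barriers}
We begin with the usual comparison principle and with three explicit functions.
The material of this subsection is standard; compare \cite{RS} and \cite[Section 2.6]{FR}.
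Since we only need the exponent $\gamma<s$, no correction terms are required.

\begin{lem}\label{lem-comp}
Let $D$ be open, let $W\ge0$ be bounded, and let $w\in H^s(\R^n)$ solve $(W-L)w=g$ in $D$ in the energy sense, with $g\in L^2(D)$.
Let $\psi\ge0$ be continuous in $\R^n$, of class $C^2$ near $\overline D$, and $O(|x|^\beta)$ at infinity for some $\beta<2s$.
Assume that
\[(W-L)\psi\ge|g|\ \text{ in }D,\qquad|w|\le\psi\ \text{ outside }D,\]
and that $\{|w|>\psi\}$ is bounded.
Then $|w|\le\psi$ in $\R^n$.
\end{lem}

\begin{proof}
The function $\varphi=(w-\psi)_+$ vanishes outside $D$ and has compact support, near which $\psi$ is $C^2$.
Hence $\varphi\in X(D)$, and $\E(\psi,\varphi)=-\int\varphi L\psi$, the double integral being absolutely convergent by \eqref{K}.
Thus
\[\E(\varphi,\varphi)\le\E(w-\psi,\varphi)=\int(g-Ww+L\psi)\varphi\le-\int W\varphi^2\le0,\]
and $\varphi=0$.
The same argument applies to $-w$.
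\end{proof}

\begin{lem}\label{lem-bar}
There are $\delta>0$ and $M\ge1$, depending only on $n,s,\lambda,\Lambda,\gamma$, such that:
\begin{itemize}
\item[(a)] $L(x_n)_+^s=0$ and $L(x_n)_+^\gamma\le0$ in $\Rp$;
\item[(b)] $L(|x|^2-1)_+^\gamma\le-1$ for $1<|x|<1+\delta$;
\item[(c)] if $r>0$ and $\rho=(r^2+|x|^2)^{1/2}$, then $|L\rho^{2\gamma}|\le M\rho^{2\gamma-2s}$ in $\R^n$.
\end{itemize}
\end{lem}

\begin{proof}
Let
\[J_\gamma(a,b)=\int_\R\Bigl((1+bt+at^2)_+^\gamma+(1-bt+at^2)_+^\gamma-2\Bigr)\frac{dt}{|t|^{1+2s}},\]
and note that $J_\gamma(0,b)=|b|^{2s}J_\gamma(0,1)$.
Integrating by parts, and then substituting $1/t$ for $t$ on $(0,1)$, we get
\[J_\gamma(0,1)=2\,\mathrm{p.v.}\!\int_\R\frac{t_+^\gamma-1}{|t-1|^{1+2s}}\,dt=\frac\gamma s\int_1^\infty\frac{t^{\gamma-1}-t^{2s-\gamma-1}}{(t-1)^{2s}}\,dt<0.\]
(Removing the interval $|t-1|<\kappa$ causes errors $O(\kappa^{2-2s})$ in these two steps.)
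The same computation gives $J_s(0,1)=0$.
Since $L(x_n)_+^\gamma=x_n^{\gamma-2s}\int J_\gamma(0,\theta_n)\,d\mu$, and likewise for the exponent $s$, (a) follows.

For (b), let $a=|x|^2-1\in(0,1]$.
The substitution $r=at$ in \eqref{L} gives
\[L(|x|^2-1)_+^\gamma=a^{\gamma-2s}\int_{S^{n-1}}J_\gamma(a,2x\cdot\theta)\,d\mu(\theta).\]
Because $2\gamma<2s$, dominated convergence shows that $J_\gamma$ is continuous on the compact set $[0,1]\times[-3,3]$.
By \eqref{ell}, the last integral is therefore at most $\lambda J_\gamma(0,1)+\Lambda\,o(1)$ as $a\downarrow0$, uniformly in $x$ and $\mu$.
This proves (b).

For (c), the second difference of $\rho^{2\gamma}$ centered at $x$ with increment $y$ is bounded by $C\rho(x)^{2\gamma-2}|y|^2$ if $|y|\le\rho(x)/2$, and by $C|y|^{2\gamma}$ otherwise.
Now use \eqref{K}.
\end{proof}

\begin{lem}\label{lem-decay}
We have $|u|\le Cd^\gamma$ in $\R^n$.
\end{lem}

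\begin{proof}
Fix $x_0\in\Omega$ and $\xi$ with $|\xi|=1/\operatorname{diam}\Omega$.
The function $\psi=2\bigl(1+\cos\xi\cdot(x-x_0)\bigr)/A(\xi)$ satisfies $-L\psi\ge2\cos1>1$ in $\Omega$.
Hence $|u|\le C$ by Lemma \ref{lem-comp}.

Next let $\operatorname{dist}(y,\Omega)>1$.
By Lemma \ref{lem-bar}(b) and Lemma \ref{lem-comp} in $D=\Omega\cap B_{1+\delta}(y)$,
\[|u(x)|\le C(|x-y|^2-1)_+^\gamma.\]
Take the infimum over a countable dense set of such $y$.
For $x\in\Omega$, the exterior ball condition gives $\inf_y|x-y|=1+d(x)$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop-exp}}
The balls $B_1(e_n)$ and $B_1(-e_n)$ lie inside and outside $\Omega$ respectively, and $|x\pm e_n|\le1\pm x_n+|x|^2/2$.
Therefore
\begin{equation}\label{flat}
|d(x)-(x_n)_+|\le|x|^2\qquad\text{in }\R^n.
\end{equation}
With $\rho$ and $M$ as in Lemma \ref{lem-bar}(c), define
\[W=1+2M\rho^{-2s},\qquad\psi=(x_n+r^2)_+^\gamma+\rho^{2\gamma}.\]
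Then $W\psi\ge W\rho^{2\gamma}\ge1$, and Lemma \ref{lem-bar}(a) and (c) give
\begin{equation}\label{super}
(W-L)\rho^{2\gamma}\ge\tfrac12W\rho^{2\gamma}\ \text{ in }\R^n,\qquad(W-L)\psi\ge\tfrac12W\psi\ \text{ in }\Rp.
\end{equation}
By Lemma \ref{lem-decay} and \eqref{flat}, $|u|\le C\psi$.
Hence $g=Wu-f$ satisfies $|g|\le CW\psi$.
It is also bounded and compactly supported.

\emph{First step: the penalized problem.}
By the Riesz representation theorem, there is $v\in X(\Rp)$ with
\[(W-L)v=g\quad\text{in }\Rp.\]
Since $W\ge1$, testing with $(\pm v-\|g\|_\infty)_+$ shows that $v$ is bounded.
As $\psi\to\infty$ at infinity, Lemma \ref{lem-comp} applies, and \eqref{super} yields $|v|\le C\psi$.

\emph{Second step: $v$ is close to $u$.}
We also have $(W-L)u=g$ in $\Omega$, so
\[(W-L)(u-v)=0\quad\text{in }\Omega\cap\Rp.\]
Outside this set, either $x_n\le0$ or $d=0$.
In both cases $x_n\le|x|^2$ by \eqref{flat}, so $\psi\le2\rho^{2\gamma}$ and $|u-v|\le C\rho^{2\gamma}$ there.
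Lemma \ref{lem-comp}, now with the barrier $C\rho^{2\gamma}$, gives
\begin{equation}\label{close}
|u-v|\le C\rho^{2\gamma}=C\rho^{2s-\epsilon}\qquad\text{in }\R^n.
\end{equation}

\emph{Third step: the expansion.}
In $\Rp$ we have
\[(1-L)v=F:=u-f+2M\rho^{-2s}(u-v).\]
Here $F\in L^2(\R^n)$, and $|F|\le C+C\rho^{-\epsilon}\le Cr^{-\epsilon}$ by \eqref{close}.
Theorem \ref{thm-half} provides $Q$ with $|Q|\le Cr^{-\epsilon}$ and $|v-Q(x_n)_+^s|\le Cr^{-\epsilon}|x|^{2s}$.
Together with \eqref{close}, this proves the proposition for $|x|\le1$.
For $|x|>1$ it is enough to use $|u|\le C$ and $s\le2s-\epsilon$. \qed

\subsection{Proof of Theorem \ref{thm-bdry}}
It remains to combine the expansion with the interior estimate, in the manner of \cite{RS-Dir,RS}.
Let $\Phi=u/d^s$ and $\sigma=s-2\epsilon$.
Since $\epsilon$ is arbitrarily small, it suffices to bound $\Phi$ in $C^\sigma(\overline\Omega)$ and $u$ in $C^s(\R^n)$.
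We first show that
\begin{equation}\label{local}
|\Phi(x)-\Phi(x_0)|\le C|x-x_0|^\sigma\qquad\text{if }x_0\in\Omega\text{ and }|x-x_0|\le d(x_0)/2.
\end{equation}

If $d(x_0)>1/2$, this follows from Theorem \ref{thm-int}(a) and $|u|\le C$.
Otherwise let $r=d(x_0)/2$ and $B=B_r(x_0)$.
Choose coordinates in which $x_0=2re_n$ and the nearest boundary point is $0$.
Let $w=u-Q(x_n)_+^s$, with $Q$ from Proposition \ref{prop-exp}.
By Lemma \ref{lem-bar}(a), $Lw=f$ in $B_{2r}(x_0)$.
Corollary \ref{cor-int}, applied to $r^{2\epsilon-2s}w(x_0+2r\,\cdot)$, gives
\[\|w\|_{L^\infty(B)}+r^s[w]_{C^s(B)}\le Cr^{2s-2\epsilon}.\]
In $B$, both $d$ and $x_n$ lie between $r$ and $3r$.
Hence $[w/d^s]_{C^s(B)}\le Cr^{-2\epsilon}$.
Moreover $|d-x_n|\le Cr^2$ and $|\nabla d-e_n|\le Cr$ in $B$, so $|\nabla(x_n/d)^s|\le C$ there.
Since $\Phi=w/d^s+Q(x_n/d)^s$, we find $[\Phi]_{C^s(B)}\le Cr^{-2\epsilon}$, which implies \eqref{local}.

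For $0<d(x)<1/2$ and $0<t\le1/2$, let $x^t=x+t\nabla d(x)$, so that $d(x^t)>t$.
Applying \eqref{local} to consecutive points of the sequence $x^t,x^{t/2},x^{t/4},\dots$ and summing, we get
\[|\Phi(x^t)-\Phi(x)|\le Ct^\sigma.\]
As $|\Phi|\le C$ in $\{d\ge1/2\}$, the choice $t=1/2$ shows that $|\Phi|\le C$ in $\Omega$.
In view of this bound and of \eqref{local}, we only have to consider pairs $x,y$ with $h=|x-y|$ small and $d(x),d(y)<2h$.
For $t=4h$ we have $|x^t-y^t|\le h+Cth\le2h\le d(x^t)/2$.
Passing from $x$ to $x^t$, then to $y^t$, and then to $y$, we obtain $|\Phi(x)-\Phi(y)|\le Ch^\sigma$.
Thus $\|\Phi\|_{C^\sigma(\overline\Omega)}\le C$.

In particular $|u|\le Cd^s$.
This gives $|u(x)-u(y)|\le C|x-y|^s$ when $|x-y|\ge\frac12\max\{d(x),d(y)\}$.
If instead, say, $|x-y|<d(x)/2$, the same bound follows from Corollary \ref{cor-int} applied to $d(x)^{-s}u(x+d(x)\,\cdot)$.
Hence $\|u\|_{C^s(\R^n)}\le C$. \qed

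\section{Final comments and remarks}\label{sec6}

The proof shows where the exponents in Theorem \ref{thm-bdry} come from.
By symmetry, $p_t$ gives mass $\frac12$ to a half space.
This is why $U_q$ has mass $q^{-1/2}$, and scaling turns that power into the profile $(x_n)_+^s$.
Nothing is lost in the half space.
The $\epsilon$ enters only through the barriers in Lemma \ref{lem-bar}(b) and (c), which must grow more slowly than $|x|^{2s}$.

Section \ref{sec5} dealt with energy solutions.
We end by checking that this is no restriction.

\begin{prop}\label{prop-distr}
Let $L$, $\Omega$ and $f$ be as in Theorem \ref{thm-bdry}.
Every bounded distributional solution of \eqref{dir} is the energy solution.
\end{prop}

\begin{proof}
The energy solution exists because $\E$ is coercive on $X(\Omega)$, and it is bounded by Lemma \ref{lem-decay}.
Let $w$ be the difference of the two solutions, and let $\phi\in X(\Omega)$ be the energy solution of $L\phi=w$ in $\Omega$.
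By Section \ref{sec5}, $\phi\in C^s(\R^n)$.
If $\eta_\delta$ is a standard even mollifier supported in $B_\delta$, then
\[\int_\Omega w\,L(\eta_\delta*\phi)=\int_\Omega\phi\,L(\eta_\delta*w).\]
In $\{d>\delta\}$ we have $L(\eta_\delta*\phi)=\eta_\delta*w$ and $L(\eta_\delta*w)=0$.
The rest of $\Omega$ has measure at most $C\delta$.
There $|\phi|\le C\delta^s$, while \eqref{K} gives $|L(\eta_\delta*\phi)|\le C\delta^{-s}$ and $|L(\eta_\delta*w)|\le C\delta^{-2s}$.
Hence $\int_{\{d>\delta\}}w\,(\eta_\delta*w)=O(\delta^{1-s})$.
Letting $\delta\downarrow0$, we conclude that $w=0$.
\end{proof}

\end{document}
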